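\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{algo}[thm]{Algorithm}

\renewcommand{\vec}[1]{\mathbf{#1}}
\newcommand{\nats}{\mathbb{N}}
\newcommand{\X}{\mathtt{X}}
\newcommand{\cmd}{\mathtt{C}}
\newcommand{\E}{\mathtt{E}}
\newcommand{\PB}{\mathtt{PB}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\asem}[1]{[\![#1]\!]^{\sharp}}
\newcommand{\Loop}[2]{\mathtt{loop}\ #1\ \{#2\}}
\newcommand{\Choose}[2]{\mathtt{choose}\ #1\ \mathtt{or}\ #2}
\newcommand{\setS}{\mathcal{S}}
\newcommand{\setT}{\mathcal{T}}
\newcommand{\setR}{\mathcal{R}}
\newcommand{\setB}{\mathcal{B}}
\newcommand{\Id}{\mathit{Id}}
\newcommand{\Acc}{\mathrm{Acc}}
\newcommand{\Solve}{\textnormal{\textsc{Solve}}}
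\newcommand{\tuple}[1]{\langle #1\rangle}
\newcommand{\wgt}[1]{\Vert #1\Vert}
\newcommand{\up}[1]{^{\uparrow #1}}
\newcommand{\dn}[1]{^{\downarrow #1}}

\title{Tight Polynomial Bounds for Loop Programs\\
by Induction on the Number of Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2019, Ben-Amram and Hamilton proved that asymptotically tight,
simultaneous, multivariate polynomial bounds are computable for
non-deterministic programs built from addition, multiplication and bounded
loops. Their proof combines the factorization forest theorem, a study of
idempotent transitions, and an earlier algorithm that recognizes the
polynomially bounded variables.

We give a short proof of the same theorem that needs none of these. By Hall's
marriage theorem, a transition either keeps all the variables, up to a
permutation, or factors through fewer variables. Loops made of transitions of
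the first kind have a closed-form bound, and transitions of the second kind
are removed by induction.
\end{abstract}

\section{Introduction}

Many questions about the resources that a program consumes come down to
asking how large a counter can become, as a function of the input. No
algorithm answers this for all programs, so one looks for restricted
languages in which a complete answer is possible.

Ben-Amram, Jones and Kristiansen~\cite{BJK08} introduced such a language and
showed how to decide which variables of a program are polynomially bounded.
Ben-Amram and Hamilton~\cite{BH20} then showed how to compute bounds for these
variables that are tight up to constant factors. We prove their theorem again,
in full, using a different algorithm. The only outside result in the proof is
Hall's marriage theorem. The polynomially bounded variables need not be
identified beforehand, as they can be read off the result. Our aim is a simple
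proof, and we make no claim of efficiency.

\subsection{The core language}

Programs have variables $\X_1,\dots,\X_n$, which hold non-negative integers.
Expressions and commands are given by
\begin{align*}
\E &::= \X_i \mid \E+\E \mid \E*\E \\
\cmd &::= \mathtt{skip} \mid \X_i:=\E \mid \cmd_1;\cmd_2
      \mid \Loop{\E}{\cmd} \mid \Choose{\cmd_1}{\cmd_2}\,.
\end{align*}
A \texttt{choose} command runs either of its branches. A loop runs its body
any number of times not exceeding the value that $\E$ has on entry.

\subsection{The algorithm}

As in~\cite{BH20}, the analysis is compositional, and the difficulty lies in
iterating a finite set of polynomial maps. Consider the command
\begin{equation}\label{eq:example}
\Loop{\E}{\ \Choose{\{\X_2:=\X_2+\X_1\}}{\{\X_3:=\X_3+\X_2;\ \X_2:=\X_1\}}\ }\,.
\end{equation}
In $t$ iterations $\X_2$ can gain $tx_1$, and $\X_2$ can be added to $\X_3$ up
to $t$ times. Still, $\X_3$ grows only linearly in $t$, because the second
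branch overwrites $\X_2$. Overwriting makes tight bounds hard to find, but it
also gives us something to induct on: after the second branch, the values of
$\X_1,\X_2,\X_3$ are determined by just two numbers. The solution has three
ingredients.
\begin{itemize}
\item If nothing is overwritten, the branches of a loop do not compete. A
single bound, obtained by summing their increments, is tight. Permutations of
the variables can be postponed to the end of the loop.
\item Any other branch factors through fewer variables. The stretches between
its consecutive occurrences are then the iterations of a loop with fewer
variables.
\item To reach the bound for $t$ iterations we allow ourselves $O(t)$
iterations. Multiplying the input by a constant pays for the excess. All other
inequalities are exact, so no constant factors accumulate in nested loops.
\end{itemize}

Section~\ref{sec:prelim} states the theorem.
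Sections~\ref{sec:concepts}--\ref{sec:solve} describe the algorithm,
Section~\ref{sec:statement} specifies its loop procedure, and
Section~\ref{sec:proofs} contains the correctness proofs. Earlier work is
discussed in Section~\ref{sec:related}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and terminology}

All polynomials have coefficients in $\nats$. A \emph{multi-polynomial} is a
tuple $\vec p=\tuple{\vec p[1],\dots,\vec p[n]}$ of polynomials in
$x_1,\dots,x_n$. A variable \emph{occurs} in a polynomial if it divides a
monomial whose coefficient is non-zero. We write $[n]$ for $\{1,\dots,n\}$ and
$p[a/b]$ for the result of substituting $a$ for $b$ in $p$. Tuples are
compared component-wise and functions point-wise. Operations are lifted to
sets, as in
$\setS\circ\setT=\{\vec p\circ\vec q\mid\vec p\in\setS,\ \vec q\in\setT\}$.

We use Hall's theorem~\cite{Hall35} in the following form. \emph{If
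$V_1,\dots,V_n\subseteq[n]$ and $|\bigcup_{i\in I}V_i|\ge|I|$ for all
$I\subseteq[n]$, then some permutation $\pi$ of $[n]$ has $\pi(i)\in V_i$ for
all $i$.}

\subsection{Formal semantics of the core language}

An expression $\E$ denotes a non-zero polynomial $E$ without constant term. A
command $\cmd$ denotes a relation $\sem{\cmd}$ on $\nats^n$. For
$\mathtt{skip}$ this is the identity, and $\X_i:=\E$ replaces $x_i$ by
$E(\vec x)$. Sequencing is composition of relations and choice is union.
Finally, $\vec x\sem{\Loop{\E}{\cmd}}\vec y$ holds when
$\vec x\sem{\cmd}^m\vec y$ for some $0\le m\le E(\vec x)$.

\subsection{Detailed statement of the main result}

For a command $\cmd$, let $\PB$ be the set of those $i$ for which there is a
polynomial $P$ such that $\vec x\sem{\cmd}\vec y$ implies $y_i\le P(\vec x)$.

\begin{thm}[Ben-Amram and Hamilton~\cite{BH20}]\label{thm:main}
Given a command $\cmd$ over $\X_1,\dots,\X_n$, one can compute a finite set
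$\setB$ of multi-polynomials with the following properties.
\begin{enumerate}
\item (Bounding) There are constants $c_{\vec p}$, for $\vec p\in\setB$, such
that whenever $\vec x\sem{\cmd}\vec y$, some $\vec p\in\setB$ satisfies
$y_i\le c_{\vec p}\,\vec p[i](\vec x)$ for all $i\in\PB$.
\item (Tightness) For each $\vec p\in\setB$ there are $d_{\vec p}>0$ and
$\vec x_*\in\nats^n$ such that every $\vec x\ge\vec x_*$ has a $\vec y$ with
$\vec x\sem{\cmd}\vec y$ and $y_i\ge d_{\vec p}\,\vec p[i](\vec x)$ for all
$i\in\PB$.
\end{enumerate}
\end{thm}

Our algorithm achieves $c_{\vec p}=1$, and it also computes $\PB$.

\section{Analysis Algorithm: First Concepts}\label{sec:concepts}

Bounds for loops involve two extra symbols. The symbol $\tau$ stands for the
time available, and $\omega$ for a quantity that can be made at least
exponential in that time.

\begin{defi}
A \emph{transition} of type $n\to m$, where $n,m\ge0$, is an $m$-tuple of
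non-zero polynomials in $x_1,\dots,x_n,\tau,\omega$ without constant terms. A
\emph{simple disjunctive loop} (SDL) of dimension $n$ is a finite set of
transitions of type $n\to n$.
\end{defi}

The composition $\vec q\circ\vec p$ substitutes $\vec p[j]$ for each $x_j$ in
$\vec q$ and leaves $\tau$ and $\omega$ alone. It is again a transition. A
\emph{permutation} is a transition $\tuple{x_{\pi(1)},\dots,x_{\pi(n)}}$ with
$\pi$ a bijection of $[n]$, and $\Id$ is the identity permutation.

Unlike~\cite{BH20}, we let the members of an SDL mention $\tau$ and $\omega$.
The solution of one SDL can therefore be used to build another.

\section{Reduction to Simple Disjunctive Loops}\label{sec:reduction}

The next section defines a procedure $\Solve$ that maps an SDL to an SDL of
the same dimension. To analyse programs with it, we add a read-only variable
$x_0$ that marks super-polynomial values. For each command $\cmd$ we compute
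an SDL $\asem{\cmd}$ over $x_0,\dots,x_n$. Its members mention neither $\tau$
nor $\omega$, and their component $0$ is $x_0$:
\begin{align*}
\asem{\mathtt{skip}} &= \{\Id\}\\
\asem{\X_i:=\E} &= \{\tuple{x_0,\dots,x_{i-1},E,x_{i+1},\dots,x_n}\}\\
\asem{\cmd_1;\cmd_2} &= \asem{\cmd_2}\circ\asem{\cmd_1}\\
\asem{\Choose{\cmd_1}{\cmd_2}} &= \asem{\cmd_1}\cup\asem{\cmd_2}\\
\asem{\Loop{\E}{\cmd}} &= \Solve(\asem{\cmd})[2E/\tau,\ x_0/\omega],
  \quad\text{with component $0$ set to $x_0$.}
\end{align*}
The output $\setB$ is obtained from $\asem{\cmd}$ by deleting component $0$
and substituting $1$ for $x_0$. We shall see that $i\in\PB$ exactly when $x_0$
occurs in no $\vec p[i]$ with $\vec p\in\asem{\cmd}$.

\section{Simple Disjunctive Loop Analysis Algorithm}\label{sec:solve}

\begin{defi}
A transition $\vec p$ of type $n\to n$ is \emph{reflexive} if $x_i$ occurs in
$\vec p[i]$ for all $i$. It is \emph{matched} if there is a permutation
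$\vec h_{\vec p}$ such that the variable $\vec h_{\vec p}[i]$ occurs in
$\vec p[i]$ for all $i$. We fix one such permutation, taking $\Id$ when
$\vec p$ is reflexive.
\end{defi}

\begin{lem}\label{lem:factor}
If $\vec p$ of type $n\to n$ is not matched, then one can compute $k<n$ and
transitions $\vec a$ of type $n\to k$ and $\vec b$ of type $k\to n$ such that
$\vec p=\vec b\circ\vec a$.
\end{lem}

\begin{proof}
By Hall's theorem there are $I,J\subseteq[n]$ with $|J|<|I|$ such that every
$x_j$ occurring in some $\vec p[i]$ with $i\in I$ has $j\in J$. Let $\vec a$
list the variables $x_j$ for $j\in J$ and the polynomials $\vec p[i]$ for
$i\notin I$. It has $k=|J|+n-|I|<n$ components. For $i\in I$, let $\vec b[i]$
be $\vec p[i]$ with each $x_j$ renamed according to its position in this list.
For $i\notin I$, let $\vec b[i]$ be the variable for the position of
$\vec p[i]$.
\end{proof}

Next we define the closed-form bound for an SDL $\setT$ of reflexive
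transitions. For $\vec p\in\setT$, the \emph{increment} $r_{\vec p,i}$ is
$\vec p[i]-x_i$ if the monomial $x_i$ has a non-zero coefficient in
$\vec p[i]$, and is $\vec p[i]$ otherwise. Draw an arc $j\to i$ whenever $x_j$
occurs in $r_{\vec p,i}$ for some $\vec p\in\setT$. Call $i$ \emph{cyclic} if
it lies on a cycle, possibly a self-loop. List the cyclic indices first, and
then the others, each after all its predecessors. We call this the
\emph{dependency order}. For a polynomial $r$, let $r^+$ be the result of
multiplying each $\tau$-free monomial of $r$ by $\tau$.

\begin{defi}[acceleration]
$\Acc(\setT)$ is the transition $\vec v$ defined, in dependency order, by
\[
\vec v[i]=\begin{cases}
\omega & \text{if $i$ is cyclic,}\\
x_i+\sum_{\vec p\in\setT} r_{\vec p,i}^+\circ\vec v & \text{otherwise.}
\end{cases}
\]
The sum uses only components of $\vec v$ that have already been defined.
\end{defi}

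\begin{exa}
If $\setT=\{\tuple{x_1,\ x_2+x_1,\ x_3+x_2^2,\ 2x_4}\}$, then only the index
$4$ is cyclic, and
$\Acc(\setT)=\tuple{x_1,\ x_2+\tau x_1,\ x_3+\tau(x_2+\tau x_1)^2,\ \omega}$.
\end{exa}

\begin{algo}
$\Solve(\setS)$, for an SDL $\setS$ of dimension $n$.

\smallskip\noindent
\textbf{Case 1: every member of $\setS$ is matched.} Let $G$ be the group of
permutations generated by the $\vec h_{\vec p}$ with $\vec p\in\setS$, and let
\[
\setT=\{(\vec h_{\vec p}\circ\vec g)^{-1}\circ\vec p\circ\vec g
        \mid \vec p\in\setS,\ \vec g\in G\}\,.
\]
Return $G\circ\Acc(\setT)$.

\smallskip\noindent
\textbf{Case 2: some $\vec p\in\setS$ is not matched.} Write
$\vec p=\vec b\circ\vec a$ by Lemma~\ref{lem:factor}, and compute
\[
\setR=\Solve(\setS\setminus\{\vec p\}),\qquad
\setR'=\Solve(\vec a\circ\setR\circ\vec b)\,.
\]
Return
$\setR\ \cup\ (\setR\circ\vec b\circ\setR'\circ\vec a\circ\setR)[2\tau/\tau]$.
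\end{algo}

In Case~1 the members of $\setT$ are reflexive. Indeed, the variable
$(\vec h_{\vec p}\circ\vec g)[i]$ occurs in $(\vec p\circ\vec g)[i]$ for all
$i$. Composing on the left with $(\vec h_{\vec p}\circ\vec g)^{-1}$ rearranges
both tuples in the same way, and turns the first into $\Id$.

The recursion terminates because each call decreases the pair $(n,|\setS|)$
lexicographically. Both $n=0$ and $\setS=\emptyset$ fall under Case~1.

\begin{exa}
Omitting $x_0$, the body of~\eqref{eq:example} consists of the reflexive
transition $\tuple{x_1,\ x_2+x_1,\ x_3}$ and the unmatched transition
$\vec p=\tuple{x_1,\ x_1,\ x_2+x_3}$. We take $\vec a=\tuple{x_1,\ x_2+x_3}$
and $\vec b=\tuple{x_1,\ x_1,\ x_2}$. Then
\begin{align*}
\setR&=\{\tuple{x_1,\ x_2+\tau x_1,\ x_3}\},\\
\vec a\circ\setR\circ\vec b&=\{\tuple{x_1,\ x_2+x_1+\tau x_1}\},\\
\setR'&=\{\tuple{x_1,\ x_2+2\tau x_1}\}.
\end{align*}
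The result is $\setR$ together with
$\tuple{x_1,\ x_1+2\tau x_1,\ x_2+x_3+6\tau x_1}$. As expected, the bound on
$\X_3$ is linear in $\tau$.
\end{exa}

\section{Correctness Statement for Simple Disjunctive Loops}
\label{sec:statement}

Let $\nats_\infty$ be the ordered semiring $\nats\cup\{\infty\}$, with
$0\cdot\infty=0$, and let $\nats_{\ge2}=\{2,3,\dots\}$. A transition has an
upper and a lower evaluation at time $s$:
\begin{align*}
\vec p\up{s}(\vec x)&=\vec p(\vec x,s,\infty)
   &&\text{for }\vec x\in\nats_\infty^n,\ s\in\nats,\\
\vec p\dn{s}(\vec z)&=\vec p(\vec z,s,2^s)
   &&\text{for }\vec z\in\nats_{\ge2}^n,\ s\in\nats_{\ge2}.
\end{align*}
The last two arguments are the values of $\tau$ and $\omega$. Both evaluations
are monotone in the state and in $s$, and both respect composition: for
example, $(\vec q\circ\vec p)\up{s}=\vec q\up{s}\circ\vec p\up{s}$. In a lower
evaluation, a polynomial is at least as large as each symbol that occurs in
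it, so the results stay in $\nats_{\ge2}$. We use these facts without further
mention.

\begin{defi}
A \emph{trace} over $\setS$ is a possibly empty sequence of steps
$\sigma=(\vec p_1,s_1)\cdots(\vec p_m,s_m)$, with $\vec p_j\in\setS$ and
$s_j\in\nats_{\ge2}$. Its \emph{weight} is $\wgt{\sigma}=\sum_j s_j$. We put
\[
\sigma\up{}=\vec p_m\up{s_m}\circ\dots\circ\vec p_1\up{s_1},\qquad
\sigma\dn{}=\vec p_m\dn{s_m}\circ\dots\circ\vec p_1\dn{s_1}.
\]
A transition $\vec q$ is \emph{realizable} over $\setS$ if there is a constant
$c$ such that, for every integer $t\ge2$, some trace $\sigma$ over $\setS$ has
$\wgt{\sigma}\le ct$ and $\sigma\dn{}\ge\vec q\dn{t}$.
A set $\setR$ \emph{bounds} $\setS$ if, for every trace $\sigma$ over $\setS$
and every integer $t\ge\wgt{\sigma}$, some $\vec q\in\setR$ has
$\sigma\up{}\le\vec q\up{t}$.
\end{defi}

\begin{thm}\label{thm:sdl}
For every SDL $\setS$, all members of $\Solve(\setS)$ are realizable over
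$\setS$, and $\Solve(\setS)$ bounds $\setS$.
\end{thm}

The theorem makes no assumption about the growth rate of the loop.

\section{Correctness Proofs}\label{sec:proofs}

We prove each half of Theorem~\ref{thm:sdl} first for acceleration and then by
induction on the recursion of $\Solve$. After that we return to programs.

\subsection{Lower-Bound Correctness}

\begin{lem}\label{lem:closure}
The transitions realizable over $\setS$ include $\Id$ and the members of
$\setS$, and are closed under composition and under the substitution
$[2\tau/\tau]$. If all members of an SDL $\setT$ are realizable over $\setS$,
then so is every transition realizable over $\setT$.
\end{lem}

\begin{proof}
For the first sentence use, respectively, the empty trace, the trace
$(\vec p,t)$, concatenation of traces, and the inequality
$(\vec q[2\tau/\tau])\dn{t}\le\vec q\dn{2t}$. For the second, replace each
step $(\vec p,s)$ of a trace over $\setT$ by a trace $\sigma$ over $\setS$
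with $\wgt{\sigma}\le cs$ and $\sigma\dn{}\ge\vec p\dn{s}$. One constant $c$
serves for all steps, since $\setT$ is finite.
\end{proof}

\begin{lem}\label{lem:acc-lower}
If $\setT$ is an SDL of reflexive transitions, then $\Acc(\setT)$ is
realizable over $\setT$.
\end{lem}

\begin{proof}
By reflexivity, no step decreases any coordinate in the lower evaluation.
Moreover,
\begin{equation}\label{eq:arc}
\text{if $x_j$ occurs in $r_{\vec p,i}$, then }\quad
\vec p\dn{2}(\vec z)[i]\ge z_i+z_j\,.
\end{equation}
This is clear when $\vec p[i]=x_i+r_{\vec p,i}$. Otherwise $\vec p[i]$ has a
monomial $M\ne x_i$ divisible by $x_i$, and a monomial $M'$ divisible by
$x_j$. If $M\neq M'$, their sum is at least $z_i+z_j$. If $M=M'$, its value is
at least $z_iz_j\ge z_i+z_j$ when $j\ne i$, and at least $2z_i$ when $j=i$.

Fix $t\ge2$. We build a trace with one phase for each index, in dependency
order. The trace will not depend on the initial state $\vec z$. Let
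$\vec w=\Acc(\setT)\dn{t}(\vec z)$. As coordinates never decrease, it suffices
that phase $i$ has weight $O(t)$ and leaves coordinate $i$ at least $w_i$.

Suppose that $i$ is cyclic. Follow a simple cycle from $i$ back to $i$, taking
for each arc a step $(\vec p,2)$ with a $\vec p$ that gives rise to that arc.
By~\eqref{eq:arc}, the value of coordinate $i$ is passed along the cycle and
finally added to coordinate $i$, which therefore at least doubles. Doing this
$t$ times has weight at most $2nt$ and yields at least $2^t=w_i$.

Suppose that $i$ is not cyclic. Then $\vec p[i]=x_i+r_{\vec p,i}$ for all
$\vec p\in\setT$, as otherwise $i$ would have a self-loop. For each
$\vec p\in\setT$ in turn, take $t$ steps $(\vec p,2)$ and one step
$(\vec p,2t)$. The phase has weight $4|\setT|t$. If $x_j$ occurs in
$r=r_{\vec p,i}$, coordinate $j$ is already at least $w_j$. So the steps for
$\vec p$ increase coordinate $i$ by at least
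\[
t\cdot r(\vec w,2,4)+r(\vec w,2t,4^t)\ \ge\ r^+(\vec w,t,2^t)\,.
\]
The inequality holds monomial by monomial. The first term accounts for the
monomials of $r$ that contain neither $\tau$ nor $\omega$. The second accounts
for all the others, since $2t\ge t$ and $4^t\ge t2^t$. Summing over $\vec p$,
we find that coordinate $i$ reaches $w_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sdl}, realizability]
\emph{Case 1.} Each $\vec h_{\vec p}$ is realizable over $\setS$, because
$\vec h_{\vec p}\dn{t}\le\vec p\dn{t}$. Since $G$ is finite, each of its
elements is a product of these generators. By Lemma~\ref{lem:closure}, the
members of $G$, and hence those of $\setT$, are realizable over $\setS$. By
Lemmas~\ref{lem:closure} and~\ref{lem:acc-lower}, so are the members of
$G\circ\Acc(\setT)$.

\emph{Case 2.} By induction, the members of $\setR$ are realizable over
$\setS$. By Lemma~\ref{lem:closure}, it remains to show that
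$\vec b\circ\vec u\circ\vec a$ is realizable over $\setR\cup\{\vec p\}$ for
each $\vec u\in\setR'$. Induction gives a constant $c$ and, for each $t\ge2$,
transitions $\vec q_1,\dots,\vec q_m\in\setR$ and times $t_j\ge2$ with
$t_1+\dots+t_m\le ct$, such that
\[
\vec u\dn{t}\le(\vec a\circ\vec q_m\circ\vec b)\dn{t_m}\circ\dots\circ
               (\vec a\circ\vec q_1\circ\vec b)\dn{t_1}.
\]
Put $t_0=t_{m+1}=t$. Compose both sides with $\vec b\dn{t_{m+1}}$ on the left
and $\vec a\dn{t_0}$ on the right, and use
$\vec b\dn{t_{j+1}}\circ\vec a\dn{t_j}\le\vec p\dn{(t_j+t_{j+1})}$ for
$0\le j\le m$. We obtain
$(\vec b\circ\vec u\circ\vec a)\dn{t}\le\sigma\dn{}$ for the trace
\[
\sigma=(\vec p,t_0+t_1)(\vec q_1,t_1)(\vec p,t_1+t_2)\cdots
       (\vec q_m,t_m)(\vec p,t_m+t_{m+1}),
\]
whose weight is at most $(3c+2)t$.
\end{proof}

\subsection{Upper-Bound Correctness}

\begin{lem}\label{lem:acc-upper}
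If $\setT$ is an SDL of reflexive transitions, then $\{\Acc(\setT)\}$ bounds
$\setT$.
\end{lem}

\begin{proof}
Run a trace $(\vec p_1,s_1)\cdots(\vec p_m,s_m)$ of weight at most $t$ from
$\vec x\in\nats_\infty^n$, in the upper evaluation, and let
$\vec w=\Acc(\setT)\up{t}(\vec x)$. We show, in dependency order, that
coordinate $i$ is at most $w_i$ throughout the run. If $i$ is cyclic, then
$w_i=\infty$. Otherwise the claim holds for all predecessors of $i$, so
coordinate $i$ never exceeds
\[
x_i+\sum_{j=1}^m r_{\vec p_j,i}(\vec w,s_j,\infty)\ \le\
x_i+\sum_{\vec p\in\setT}r^+_{\vec p,i}(\vec w,t,\infty)\ =\ w_i\,.
\]
For the inequality, group the steps by their transition, and apply
$\sum_j s_j^e\le t^{\max(e,1)}$ to each monomial of degree $e$ in $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sdl}, bounding]
Let $\sigma$ be a trace over $\setS$ with $\wgt{\sigma}\le t$.

\emph{Case 1.} Write $\sigma=(\vec p_1,s_1)\cdots(\vec p_m,s_m)$. Put
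$\vec g_0=\Id$ and $\vec g_j=\vec h_{\vec p_j}\circ\vec g_{j-1}$. Replacing
each $\vec p_j$ by $\vec g_j^{-1}\circ\vec p_j\circ\vec g_{j-1}$ gives a trace
$\rho$ over $\setT$ of the same weight. The inner permutations cancel, so
Lemma~\ref{lem:acc-upper} gives
$\sigma\up{}=\vec g_m\circ\rho\up{}\le(\vec g_m\circ\Acc(\setT))\up{t}$.

\emph{Case 2.} By induction, $\setR$ bounds $\setS\setminus\{\vec p\}$. So we
may assume that
\[
\sigma=\sigma_0\,(\vec p,s_1)\,\sigma_1\cdots(\vec p,s_m)\,\sigma_m,
\]
where $m\ge1$ and no $\sigma_j$ uses $\vec p$. Splitting each $\vec p$ into
$\vec b\circ\vec a$, we have
\begin{equation}\label{eq:split}
\sigma\up{}=\sigma_m\up{}\circ\vec b\up{s_m}\circ F_{m-1}\circ\dots\circ F_1
            \circ\vec a\up{s_1}\circ\sigma_0\up{},
\qquad F_j=\vec a\up{s_{j+1}}\circ\sigma_j\up{}\circ\vec b\up{s_j}.
\end{equation}
For $0\le j\le m$, choose $\vec q_j\in\setR$ with
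$\sigma_j\up{}\le\vec q_j\up{\wgt{\sigma_j}}$. For $0<j<m$ we then have
$F_j\le(\vec a\circ\vec q_j\circ\vec b)\up{t_j}$, where
$t_j=s_j+\wgt{\sigma_j}+s_{j+1}$. The steps
$(\vec a\circ\vec q_j\circ\vec b,\,t_j)$ form a trace over
$\vec a\circ\setR\circ\vec b$ of weight at most $2t$. By induction,
$F_{m-1}\circ\dots\circ F_1\le\vec u\up{2t}$ for some $\vec u\in\setR'$. Now
\eqref{eq:split} gives
\[
\sigma\up{}\le(\vec q_m\circ\vec b\circ\vec u\circ\vec a\circ\vec q_0)\up{2t}
=\bigl((\vec q_m\circ\vec b\circ\vec u\circ\vec a\circ\vec q_0)
       [2\tau/\tau]\bigr)\up{t}. \qedhere
\]
\end{proof}

\subsection{Correctness for Whole Programs}

Call $\vec z=\tuple{z_0,\dots,z_n}\in\nats_{\ge2}^{n+1}$ \emph{admissible} if
$z_0\le2^{z_i}$ for all $0\le i\le n$. Every $\vec p\in\asem{\cmd}$ preserves
admissibility, since it fixes $z_0$ and each component of $\vec p(\vec z)$ is
at least some $z_i$. For $\vec x\in\nats^n$, write $\vec x\succeq_K\vec z$ if
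$x_i\ge Kz_i$ for all $i\in[n]$.

\begin{lem}\label{lem:programs}
For every command $\cmd$:
\begin{enumerate}
\item[(a)] If $\vec x\sem{\cmd}\vec y$, then
$(\infty,\vec y)\le\vec p(\infty,\vec x)$ for some $\vec p\in\asem{\cmd}$.
\item[(b)] The following holds for all sufficiently large integers $K$. If
$\vec p\in\asem{\cmd}$, $\vec z$ is admissible and $\vec x\succeq_K\vec z$,
then there is a $\vec y$ with $\vec x\sem{\cmd}\vec y$ and
$\vec y\succeq_K\vec p(\vec z)$.
\end{enumerate}
\end{lem}

\begin{proof}
We use structural induction. Since expressions have no constant term,
\begin{equation}\label{eq:scale}
\vec x\succeq_K\vec z\quad\text{implies}\quad
E(\vec x)\ge E(K\vec z)\ge K\,E(\vec z)
\end{equation}
for $K\ge1$. For an assignment, (a) holds with equality and (b) follows
from~\eqref{eq:scale}. The cases of \texttt{skip} and choice are immediate.
For sequencing, apply the two induction hypotheses in succession, using
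monotonicity in (a) and the preservation of admissibility in (b).

Now consider $\Loop{\E}{\cmd}$, and let $\setS=\asem{\cmd}$. The members of
$\setS$ mention neither $\tau$ nor $\omega$, so a step $(\vec p',s)$ simply
applies $\vec p'$ in either evaluation. Component $0$ needs no checking, so we
look at components $1,\dots,n$.

(a) Take an execution from $\vec x$ to $\vec y$ with $m\le E(\vec x)$
iterations. By induction and monotonicity, some trace
$\sigma=(\vec p_1,2)\cdots(\vec p_m,2)$ over $\setS$ has
$(\infty,\vec y)\le\sigma\up{}(\infty,\vec x)$. Its weight is at most
$t=2E(\vec x)$. By Theorem~\ref{thm:sdl}, some $\vec q\in\Solve(\setS)$
satisfies
\[
(\infty,\vec y)\le\vec q\up{t}(\infty,\vec x)
=\vec q[2E/\tau,\,x_0/\omega](\infty,\vec x)\,.
\]

(b) By Theorem~\ref{thm:sdl}, the finitely many members of $\Solve(\setS)$ are
realizable with a common constant $c$. Let $K\ge c$ be large enough for the
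body $\cmd$. Let $\vec q\in\Solve(\setS)$, let $\vec z$ be admissible, and let
$\vec x\succeq_K\vec z$. Put $t=2E(\vec z)$. Then $t\ge z_i$ for some $i$, so
$t\ge 2$ and $2^t\ge z_0$. Hence there is a trace $\sigma$ over $\setS$ of
weight at most $ct$ with
\[
\sigma\dn{}(\vec z)\ge\vec q(\vec z,t,2^t)
\ge\vec q[2E/\tau,\,x_0/\omega](\vec z)\,.
\]
By~\eqref{eq:scale}, $\sigma$ has at most $ct/2=c\,E(\vec z)\le E(\vec x)$
steps, so the loop may perform one iteration for each of them. The states
along the run of $\sigma$ from $\vec z$ are admissible. Applying the induction
hypothesis to each step in turn gives an execution from $\vec x$ to some
$\vec y\succeq_K\sigma\dn{}(\vec z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $K\ge1$ as in Lemma~\ref{lem:programs}(b). Suppose that $x_0$ occurs in
$\vec p[i]$, where $\vec p\in\asem{\cmd}$ and $i\in[n]$. For each $m\ge2$,
apply (b) to $\vec z=\tuple{2^m,m,\dots,m}$ and
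$\vec x=\tuple{Km,\dots,Km}$. This gives an execution with $y_i\ge2^m$, so
$i\notin\PB$. Conversely, if $x_0$ occurs in no $\vec p[i]$, then $i\in\PB$
by~(a). Thus $\PB$ is as claimed in Section~\ref{sec:reduction}, and the
components with $i\in\PB$ pass unchanged from $\asem{\cmd}$ to $\setB$.

Bounding, with $c_{\vec p}=1$, now follows from (a). For tightness, let
$\vec p\in\asem{\cmd}$ have degree at most $D$, and let
$\vec x\ge\tuple{2K,\dots,2K}$. Put $z_0=2$ and $z_i=\lfloor x_i/K\rfloor$ for
$i\in[n]$. Then $\vec z$ is admissible, $\vec x\succeq_K\vec z$, and
$z_i\ge x_i/(2K)$ for $i\in[n]$. By (b) there is a $\vec y$ with
$\vec x\sem{\cmd}\vec y$ and
\[
y_i\ge\vec p[i](\vec z)\ge(2K)^{-D}\,\vec p[i](\vec x)
\qquad\text{for all } i\in\PB. \qedhere
\]
\end{proof}

\section{Related Work}\label{sec:related}

The closest work is that of Ben-Amram and Hamilton~\cite{BH20}, which contains
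the only earlier proof of Theorem~\ref{thm:main} known to us. Their later
polynomial-space algorithms~\cite{BH21} are justified with the help of that
theorem. We have taken from~\cite{BH20} the reduction to simple disjunctive
loops, the parameter $\tau$, weighted traces, the idea of realizability, and
the use of a dummy variable for super-polynomial values. Our operation
$r\mapsto r^+$ is a relative of their generalization operator. The use of many
short steps followed by a long one in Lemma~\ref{lem:acc-lower} follows their
lower-bound patterns.

The two proofs differ in how they treat an arbitrary loop. Theirs first removes
the super-polynomial variables by the algorithm of~\cite{BJK08}. It then
forgets coefficients, closes the transitions under composition and under
generalization of idempotents, proves the closure finite, and applies Simon's
factorization forest theorem~\cite{Simon90}. An idempotent transition may still
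overwrite variables, and much of the work in both their lower and upper bounds
goes into handling this. Here Lemma~\ref{lem:factor} removes overwriting before
anything is accelerated.

The shape of our induction is familiar from automata theory. One inducts on
the number of states and the size of the alphabet, treats permutations as the
base case, and otherwise cuts a word at the occurrences of a letter that is not
a permutation. Wilke~\cite{Wilke99} uses this scheme for temporal logic. The
local divisor technique, surveyed by Diekert and Kufleitner~\cite{DK16}, is an
algebraic counterpart, and one of its applications is Simon's theorem itself.
We apply the scheme directly to the program variables. For linear maps,
Lemma~\ref{lem:factor} is an instance of the standard fact that the
non-negative rank of a matrix is at most its term rank.

Detecting exponential growth by a cycle that duplicates a value is also a
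well-known idea. It appears in~\cite{BJK08}, and in work on the growth of
automata and of matrix products by Weber and Seidl~\cite{WS91}, by Jungers,
Protasov and Blondel~\cite{JPB08}, and by Gallot, Lhote and
Nguyen~\cite{GLN26}. The last three papers compute degrees of growth of
individual quantities, whereas Theorem~\ref{thm:main} asks which multivariate
bounds can be attained together.

\section{Conclusion and Further Work}

Tight polynomial bounds for the core language follow from a closed form for
loops that overwrite nothing, together with an induction on the number of
variables. The same argument decides polynomial boundedness.

The simplicity has a computational price. In Case~2 the whole output of one
recursive call becomes the input of the next, and we do not recover the
complexity bounds of~\cite{BJK08,BH20,BH21}. It would be interesting to know
whether factoring transitions can also give a short proof of the
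polynomial-space bound in~\cite{BH21}.

\end{document}
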